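\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cc}{\mathfrak{c}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\title{A short proof of the spherical isominwidth inequality for obtuse width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of P\'al, the regular triangle has the least area among planar convex bodies of given minimal width. Freyer and Sagmeister showed that on the 2-sphere, for widths greater than $\tfrac\pi2$, the minimizers are the polars of Reuleaux triangles. We give a short, self-contained proof of their theorem, including the equality case, which makes no use of reduced bodies or bodies of constant width. The same argument yields the corresponding stability estimate with the optimal exponent $\tfrac23$.
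\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The isominwidth problem asks for the convex bodies of least area among those of a given (minimal) width $w$. In the Euclidean plane the answer is the regular triangle, as P\'al \cite{Pal} proved in 1921. Bezdek and Blekherman \cite{BB} obtained the same answer on the sphere $S^2$ for $w\leq\tfrac\pi2$. For larger widths a different body takes over. Let $U_{\pi-w}^\circ$ denote the convex hull of three caps of radius $w-\tfrac\pi2$, centered at the vertices of a regular triangle of side length $\pi-w$. The notation reflects that this is the polar of a Reuleaux triangle of width $\pi-w$.

\begin{theorem}[Freyer--Sagmeister {\cite[Theorem 1.3]{FS}}]
\label{thm:main}
Every convex body $K\subset S^2$ of width $w>\tfrac\pi2$ satisfies
\[
\area(K)\geq\area(U_{\pi-w}^\circ),
\]
with equality if and only if $K$ is congruent with $U_{\pi-w}^\circ$.
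\end{theorem}

The proof in \cite{FS}, which is the only one we know of, rests on four earlier results. First $K$ is replaced by a reduced body, which has constant width by a theorem of Lassak (see \cite{La20}). Its polar has constant width by a theorem of Han and Wu \cite{HW}. Ara\'ujo's version of Barbier's theorem \cite{Ara} then turns the claim into the spherical Blaschke--Lebesgue theorem of Leichtweiss \cite{Lei}. This last theorem carries the main difficulty. Its more recent proofs \cite{Bez,BS,FRS} go through an inradius estimate and an area comparison for cap domains.

The purpose of this note is to prove Theorem \ref{thm:main} without any of these results. We consider the set $M$ of points at distance at least $\tfrac w2$ from both $K^\circ$ and $-K^\circ$, and a shortest path in $M$ between antipodal points. If this path is short, then $K$ is large, because a tube around the path and its antipodal image covers the complement of $K\cup(-K)$. To see that the path is short, we find six equally spaced points of the resulting closed curve on one great circle. Two of them are at most $\tfrac\pi3$ apart, and can therefore be joined by a short path in $M$.

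The tools have classical models. The tube estimate is Hotelling's \cite{Hot}. Lemma \ref{lemma:paths} is a spherical case of the bound of Boissonnat, Lieutier and Wintraecken \cite{BLW} for distances in sets of positive reach, and the idea of proving it by repeated bisection is taken from there. The use of a shortest antipodal path is standard in systolic geometry. The six points play the role of the circumscribed regular hexagon in the proofs of the planar Blaschke--Lebesgue theorem by Lebesgue \cite{Leb} and Chakerian \cite{Cha}, which is also found by a change of sign. Everything we need from these sources is proved below.

The argument is also quantitative. We write $\delta$ for the Hausdorff distance.

\begin{theorem}
\label{thm:stab}
For each $w\in(\tfrac\pi2,\pi)$ there is a constant $\cc_w>0$ with the following property. If $\varepsilon>0$ and $K\subset S^2$ is a convex body of width $w$ with $\area(K)\leq\area(U_{\pi-w}^\circ)+\varepsilon$, then $\delta(K,P)\leq\cc_w\varepsilon^{2/3}$ for some congruent copy $P$ of $U_{\pi-w}^\circ$.
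\end{theorem}

This was shown with the exponent $\tfrac12$ in \cite[Theorem 1.4]{FS}, and the examples in \cite[Section 4.2]{FS} rule out every exponent larger than $\tfrac23$. We do not treat widths $w\leq\tfrac\pi2$.

Section \ref{sec:prelim} fixes the notation and computes the area of the extremal body. Theorem \ref{thm:main} is proved in Section \ref{subsec:ineq}. Section \ref{subsec:stab}, which is not needed for that proof, contains the proof of Theorem \ref{thm:stab}.

\section{Spherical convex bodies}
\label{sec:prelim}

We write $d$ for the spherical distance on $S^2\subset\R^3$, $[x,y]$ for the geodesic segment between two non-antipodal points, and $B(x,r)$ for the closed cap with center $x$ and radius $r$. A \emph{convex body} is a compact subset of an open hemisphere that has interior points and contains the segment between any two of its points. Open and closed caps of radius less than $\tfrac\pi2$ are convex.

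\subsection{Width and polarity}

The \emph{polar} of a convex body $K$ is the convex body
\[
K^\circ=\{p\in S^2\colon\langle p,x\rangle\leq0\text{ for all }x\in K\},
\]
and $K^{\circ\circ}=K$. A \emph{lune} is an intersection of two hemispheres whose centers $p,q$ are neither equal nor antipodal. Its \emph{breadth} is $\pi-d(p,q)$. The \emph{width} $w(K)$ is the least breadth of a lune containing $K$. Both sides of a narrowest lune touch $K$, so this agrees with the definition by supporting lunes in \cite{FS}. The centers of the hemispheres containing $K$ form the set $-K^\circ$, and hence $w(K)=\pi-\diam K^\circ<\pi$.

\begin{lemma}
\label{lemma:polar}
Let $K\subset S^2$ be a convex body of width $w>\tfrac\pi2$ and let $A=K^\circ\cup(-K^\circ)$.
\begin{enumerate}
\item If $p,q\in A$ and $d(p,q)<w$, then $[p,q]\subset K^\circ$ or $[p,q]\subset-K^\circ$.
\item If $q\in-K^\circ$, then $B(q,w-\tfrac\pi2)\subseteq K$.
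\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in K^\circ$ and $q\in-K^\circ$ we have $d(p,q)=\pi-d(p,-q)\geq w$. This gives (1). It also shows that the points of $B(q,w-\tfrac\pi2)$ are at distance at least $\tfrac\pi2$ from $K^\circ$, so they lie in $K^{\circ\circ}=K$.
\end{proof}

\subsection{The area of the extremal body}

Put $t=\tfrac w2\in(\tfrac\pi4,\tfrac\pi2)$. A circle of spherical radius $t$ has Euclidean radius $\sin t$. If two of its points are at distance $s<w$, then the shorter arc between them has length
\[
\ell(s)=2\sin t\,\arcsin\frac{\sin(s/2)}{\sin t}.
\]
Note that $\ell(0)=0$ and $\ell'\geq1$. We abbreviate $\ell(x,y)=\ell(d(x,y))$.

\begin{lemma}
\label{lemma:extremal}
We have $\area(U_{\pi-w}^\circ)=2\pi-6\,\ell(\tfrac\pi3)\cos t$.
\end{lemma}

\begin{proof}
The angle $\alpha$ of the regular triangle of side length $\pi-w$ satisfies
\[
\sin\frac\alpha2=\frac{\sin(\frac\pi2-t)}{\sin(\pi-w)}=\frac1{2\sin t},\qquad\text{so}\qquad\ell(\tfrac\pi3)=\alpha\sin t.
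\]
Since $(\pi-w)+(w-\tfrac\pi2)=\tfrac\pi2$, the hemisphere centered at a vertex contains the three caps, and its boundary touches two of them on the extensions of the sides issuing from that vertex. Thus $\partial U_{\pi-w}^\circ$ is a $C^1$ curve made of three segments and three circular arcs of central angle $\alpha$. Each arc has total geodesic curvature $\alpha\cos(w-\tfrac\pi2)=2\alpha\sin t\cos t$, and the Gauss--Bonnet formula gives the claim.
\end{proof}

\section{The isominwidth problem for \boldmath$w>\frac\pi2$}
\label{sec:main}

Throughout this section $K$ is a convex body of width $w=2t>\tfrac\pi2$, and
\[
A=K^\circ\cup(-K^\circ),\qquad M=\{x\in S^2\colon d(x,p)\geq t\text{ for all }p\in A\}.
\]
Both sets are compact and symmetric about the origin. For $x,y\in M$ let $d_M(x,y)$ be the infimum of the lengths of the paths from $x$ to $y$ in $M$.

\subsection{The inequality and its equality case}
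\label{subsec:ineq}

The first lemma bounds the area in terms of a length.

\begin{lemma}
\label{lemma:tube}
If $M$ contains a path of length $\lambda$ with antipodal endpoints, then
\[
\area(K)\geq2\pi-2\lambda\cos t.
\]
\end{lemma}

\begin{proof}
The path and its antipodal image form a closed curve $\Gamma=-\Gamma$ of length $2\lambda$, which meets every great circle. Let $u\notin K\cup(-K)$. Then $\langle u,\cdot\rangle$ takes both signs on $K^\circ$, so $u$ is orthogonal to some $p\in K^\circ$. By symmetry, $\Gamma$ meets the half great circle from $p$ through $u$ to $-p$ in a point $y$. Since $d(y,\pm p)\geq t$, we get $d(y,u)\leq\tfrac\pi2-t$.

Fix $r\in(\tfrac\pi2-t,\tfrac\pi2)$ and take a fine subdivision $y_0,\dots,y_N=y_0$ of $\Gamma$ that is symmetric about the origin. Every $u$ as above lies in one of the caps $B(y_i,r)$, and then not in the opposite one. Hence $u\in B(y_{j+1},r)\setminus B(y_j,r)$ for some $j$. With $y_j$ and $y_{j+1}$ on the equator, this difference meets the parallel of latitude $\varphi\in[-r,r]$ in a set of length at most $d(y_j,y_{j+1})\cos\varphi$. So its area is at most $2d(y_j,y_{j+1})\sin r$. Summing over $j$ gives $4\pi-2\area(K)\leq4\lambda\sin r$, and we let $r\to\tfrac\pi2-t$.
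\end{proof}

The second lemma provides short paths.

\begin{lemma}
\label{lemma:paths}
Let $x,y\in M$ with $0<d(x,y)<w$. Then $d_M(x,y)\leq\ell(x,y)$. If equality holds, then $A$ contains a point at distance $t$ from both $x$ and $y$.
\end{lemma}

\begin{proof}
Place $x$ and $y$ on the equator, with midpoint $m$ and $d(x,y)=2a$. The two points $v_\pm$ at distance $t$ from $x$ and $y$ lie on the meridian of $m$ at the latitudes $\pm b$, where $\cos a\cos b=\cos t$ and $0<b<t$. Let $z_\pm$ be the points of this meridian at the latitudes $\pm(t-b)$, and let $I=[z_-,z_+]$. Then $z_\pm$ is the midpoint of the shorter arc from $x$ to $y$ on $\partial B(v_\mp,t)$. Therefore
\begin{equation}
\label{eq:half}
\ell(x,z)=\ell(z,y)\leq\tfrac12\ell(x,y)\quad\text{for }z\in I,\text{ with equality only for }z=z_\pm.
\end{equation}
In order to show that $I$ meets $M$, we use the following observation.
\begin{itemize}
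\item[$(*)$] Let $p\in A$ and $z\in I$ with $d(p,z)<t$. If $p$ and $z$ do not lie strictly on the same side of the equator, then $p$ is at distance at least $b$ from the equator.
\end{itemize}
Indeed, if $z$ has latitude $\varphi$, then $\cos t<\langle p,z\rangle\leq\langle p,m\rangle\cos\varphi$, so $d(p,m)<t$. Thus the open cap of radius $t$ around $p$ meets the equator in an arc that contains $m$, but neither $x$ nor $y$. This arc has length $2a'\leq2a$. The latitude $\beta$ of $p$ satisfies $\cos a'\cos\beta=\cos t$, whence $|\beta|\geq b$.

Let $\Omega_+$ (respectively $\Omega_-$) be the set of points of $I$ at distance less than $t$ from some point of $A$ in the closed northern (respectively southern) hemisphere. These sets are open in $I$, and their union is $I\setminus M$. By $(*)$ we have $z_-\notin\Omega_+$, since otherwise two points at distance less than $t$ would differ in latitude by at least $t$. Likewise $z_+\notin\Omega_-$. Moreover, $\Omega_+$ and $\Omega_-$ are disjoint. For if $z$ lies in both, witnessed by $p,q\in A$, then $d(p,q)<w$, so $[p,q]\subset A$ by Lemma \ref{lemma:polar}. This segment meets the equator at distance less than $t$ from $z$, contrary to $(*)$. As $I$ is connected, it contains a point $z\in M$.

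Now repeat the construction for the pairs $x,z$ and $z,y$, and so on. By \eqref{eq:half} and $d\leq\ell$, this defines a map from the dyadic rationals in $[0,1]$ to $M$ with Lipschitz constant $\ell(x,y)$. It extends to a path from $x$ to $y$ in $M$ of length at most $\ell(x,y)$.

Finally, suppose that $d_M(x,y)=\ell(x,y)$. By \eqref{eq:half} and the inequality just proved, $I\setminus\{z_\pm\}$ misses $M$, so it is contained in $\Omega_+$, say. Letting $z\to z_-$ in $(*)$, we obtain a point of $A$ with latitude at least $b$ and distance at most $t$ from $z_-$. The only such point of the sphere is $v_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The open $t$-neighborhoods of $K^\circ$ and $-K^\circ$ are disjoint by Lemma \ref{lemma:polar}, and they are antipodal to each other. So they cannot cover a great circle, that is, every great circle meets $M$. In particular, there are $x,y\in M$ with $d(x,y)=d(y,-x)=\tfrac\pi2<w$, and Lemma \ref{lemma:paths} gives a path of finite length from $x$ to $-x$ in $M$.

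By the Arzel\`a--Ascoli theorem, there is a shortest one among all paths in $M$ with antipodal endpoints. Parametrize it by arc length as $\gamma\colon[0,\lambda]\to M$, and extend it to $\R$ by $\gamma(s+\lambda)=-\gamma(s)$. Every subarc of length $\lambda$ has antipodal endpoints and so cannot be shortened. Hence
\[
d_M(\gamma(s),\gamma(s'))=|s-s'|\quad\text{whenever }|s-s'|\leq\lambda.
\]
The continuous function
\[
f(s)=\det\big(\gamma(s),\gamma(s+\tfrac\lambda3),\gamma(s+\tfrac{2\lambda}3)\big)
\]
satisfies $f(s+\tfrac\lambda3)=-f(s)$, so it has a zero $s_0$. The six points $\gamma(s_0+\tfrac{j\lambda}3)$ then form three antipodal pairs on one great circle. We label them $x_j$, $j\in\mathbb Z/6\mathbb Z$, in their order along this circle. Their mutual $d_M$-distances are at least $\tfrac\lambda3$, so Lemma \ref{lemma:paths} yields
\begin{equation}
\label{eq:key}
\tfrac\lambda3\leq d_M(x_j,x_{j+1})\leq\ell(x_j,x_{j+1})\quad\text{whenever }d(x_j,x_{j+1})<w.
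\end{equation}
The six distances $d(x_j,x_{j+1})$ add up to $2\pi$, so one of them is at most $\tfrac\pi3$. Thus $\lambda\leq3\ell(\tfrac\pi3)$, and Lemmas \ref{lemma:tube} and \ref{lemma:extremal} give
\[
\area(K)\geq2\pi-2\lambda\cos t\geq2\pi-6\,\ell(\tfrac\pi3)\cos t=\area(U_{\pi-w}^\circ).
\]

Suppose that equality holds. Then $\lambda=3\ell(\tfrac\pi3)$, so by \eqref{eq:key} all six distances equal $\tfrac\pi3$, and $d_M(x_j,x_{j+1})=\ell(x_j,x_{j+1})$. By Lemma \ref{lemma:paths} there are points $v_j\in A$ at distance $t$ from $x_j$ and $x_{j+1}$, and we may take $v_{j+3}=-v_j$. The points $v_{j-1}$ and $v_j$ lie on $\partial B(x_j,t)$, and they are distinct because they project to the midpoints of different sides of the hexagon. If $d(v_{j-1},v_j)<w$, then the chord $[v_{j-1},v_j]$ lies in $A$ and enters the interior of $B(x_j,t)$, contrary to $x_j\in M$. Hence $d(v_{j-1},v_j)=w$, and so
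\[
d(v_j,v_{j+2})=d(v_j,-v_{j-1})=\pi-w.
\]
Thus $v_0,v_2,v_4$ are the vertices of a regular triangle of side length $\pi-w<w$. By Lemma \ref{lemma:polar}(1) they lie in $-K^\circ$, possibly after changing all signs. By Lemma \ref{lemma:polar}(2), $K$ contains a congruent copy of $U_{\pi-w}^\circ$. The two convex bodies have the same area, so they coincide. The converse is trivial.
\end{proof}

\subsection{Stability}
\label{subsec:stab}

We keep the notation of the preceding proofs. All implied constants depend only on $w$. Since $\delta\leq\pi$, it suffices to prove Theorem \ref{thm:stab} when $\varepsilon$ is small in terms of $w$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Lemma \ref{lemma:tube} gives $\tfrac\lambda3\geq\ell(\tfrac\pi3)-O(\varepsilon)$. By \eqref{eq:key}, each of the six distances is at least $\tfrac\pi3-O(\varepsilon)$. Hence any two neighbors $x=x_j$ and $y=x_{j+1}$ satisfy
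\[
d(x,y)=\tfrac\pi3+O(\varepsilon)\qquad\text{and}\qquad d_M(x,y)\geq\ell(x,y)-O(\varepsilon).
\]

\smallskip
\noindent\textbf{Step 1: One of the points \boldmath$v_\pm$ of the pair $x,y$ is within $O(\varepsilon)$ of $A$.}
The numbers $a$, $b$ and $t-b$ in the proof of Lemma \ref{lemma:paths} now stay in a compact subset of $(0,\tfrac\pi2)$. Every $z\in I\cap M$ satisfies $2\ell(x,z)\geq d_M(x,y)\geq2\ell(x,z_+)-O(\varepsilon)$. Since $\ell'\geq1$ and $\cos d(x,z)=\cos a\cos d(m,z)$, such a point is within $O(\varepsilon)$ of $z_+$ or $z_-$. So, apart from two end pieces of length $O(\varepsilon)$, the segment $I$ lies in $\Omega_+$, say. By $(*)$ there is a point $p\in A$ with latitude at least $b$ and $d(p,z_-)\leq t+O(\varepsilon)$.

Choose coordinates with $x,y=(\cos a,\pm\sin a,0)$ and $v_+=(\cos b,0,\sin b)$. The bound on the latitude and the inequalities $d(p,x),d(p,y)\geq t$ say that
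\[
p_3-\sin b\geq0\qquad\text{and}\qquad\cos b-p_1\geq|p_2|\tan a.
\]
On the other hand,
\[
(\cos b-p_1)\cos(t-b)+(p_3-\sin b)\sin(t-b)=\langle v_+-p,z_-\rangle\leq O(\varepsilon).
\]
It follows that $d(p,v_+)=O(\varepsilon)$.

\smallskip
\noindent\textbf{Step 2: \boldmath$K$ almost contains a copy of $U_{\pi-w}^\circ$.}
Take points $\bar x_j$ on the great circle through the $x_j$ with $d(\bar x_j,\bar x_{j+1})=\tfrac\pi3$ and $d(\bar x_j,x_j)=O(\varepsilon)$. By Step 1 there are points $v_j=-v_{j+3}$ at distance $t$ from $\bar x_j$ and $\bar x_{j+1}$ that are within $O(\varepsilon)$ of $A$. Suppose that $d(v_{j-1},v_j)<w$. Then the midpoint of $[v_{j-1},v_j]$ is at distance less than $t$ from $\bar x_j$. Up to congruence there are only two positions of the triple $(v_{j-1},\bar x_j,v_j)$, so both inequalities hold with a margin depending only on $w$. They therefore persist for $x_j$ and two points of $A$ near $v_{j-1}$ and $v_j$, which by Lemma \ref{lemma:polar}(1) contradicts $x_j\in M$.

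As in the equality case, $v_0,v_2,v_4$ thus form a regular triangle of side length $\pi-w$, and we may assume that they are within $O(\varepsilon)$ of $-K^\circ$. Let $P$ be the convex hull of the caps of radius $w-\tfrac\pi2$ around these three points. By Lemma \ref{lemma:polar}(2), $K$ contains the convex hull $L\subseteq P$ of the concentric caps of some radius $w-\tfrac\pi2-O(\varepsilon)$.

\smallskip
\noindent\textbf{Step 3: \boldmath$\delta(K,P)=O(\varepsilon^{2/3})$.}
The body $P$ lies in the open hemisphere around the center of the triangle. Project this hemisphere from the origin to the tangent plane at that center. This preserves convexity, and on a fixed neighborhood of $P$ it changes distances and areas by bounded factors. From now on we work in the plane. The body $P$ lies in an $O(\varepsilon)$-neighborhood of $L$, so $\area(P\setminus L)=O(\varepsilon)$, and hence $\area(K\setminus L)=O(\varepsilon)$.

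The three caps spanning $L$ have become ellipses of bounded curvature. Each of them, and hence also $L$, is a union of disks of some small radius $\rho>0$ depending only on $w$. Let $u\in K$ be at distance $h\in(0,\rho]$ from $L$. Let $u'$ be its nearest point in $L$, and let $D\subseteq L$ be a disk of radius $\rho$ containing $u'$. The tangent to $D$ at $u'$ supports $L$, and it cuts off from the convex hull of $D$ and $u$ a triangle of area
\[
\frac{h^2\rho}{\sqrt{h(2\rho+h)}}\geq\sqrt{\frac\rho3}\,h^{3/2}.
\]
The interior of this triangle lies in $K\setminus L$, so $h=O(\varepsilon^{2/3})$. In particular $h=\rho$ does not occur, and since $K$ is connected, all of $K$ is within $O(\varepsilon^{2/3})$ of $L$. Together with $L\subseteq K\cap P$ and $\delta(L,P)=O(\varepsilon)$, this proves the theorem.
\end{proof}

\end{document}
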